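\documentclass[a4paper,10pt,reqno]{amsproc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Empty}[thm]{}
\newcommand{\Topic}[1]{\begin{Empty}\bf #1\end{Empty}}

\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\oM{\overline{M}}
\def\Exc{\operatorname{Exc}}
\def\om{\omega}
\def\De{\Delta}
\def\Ga{\Gamma}

\begin{document}

\title{The Hesse curve on $\oM_{0,12}$ and a skew hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castravet and Tevelev found a rigid curve on $\oM_{0,12}$ that meets the interior. It is a connected component of the exceptional locus of a product of forgetful maps. Their proof rests on a second-order calculation with thirteen polynomials in eleven variables. We give a short proof based on nine lines in $\PP^3$, valid in every characteristic other than $3$. We also show, without reduction mod $p$, that the class of the curve is a sum of $F$-curves.
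\end{abstract}

\maketitle

\section{Introduction}

Write $\oM_{0,n}$ for the space of stable genus zero curves with $n$ markings and $M_{0,n}$ for its interior. The closures of its one-dimensional strata are the \emph{$F$-curves}, and the $F$-conjecture predicted that they span the Mori cone. The conjecture holds for $n\le 8$ \cite{KM,FM}, and Alexeev has recently disproved it for large $n$ \cite{A1,A2}. Keel and M\textsuperscript{c}Kernan showed that a curve which meets the interior and spans an edge of the Mori cone must be rigid in the following strong sense (see \cite[Thm.~2.2]{CT2}).

\begin{defn}
An irreducible curve $C$ on a projective variety $X$ \emph{moves} if there are a proper flat family of curves $S\to B$ over a curve germ $(B,b_0)$ and a morphism $h:S\to X$ with two-dimensional image such that $h(S_{b_0})=C$ as sets. Otherwise $C$ is \emph{rigid}.
\end{defn}

Castravet and Tevelev \cite{CT1,CT2} constructed such a curve on $\oM_{0,12}$. The purpose of this note is to give a simple proof of their theorem.

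\Topic{The Hesse curve.}
Let $\om$ be a primitive cube root of unity. The dual Hesse configuration is the following set $N$ of twelve points of $\PP^2$, which will also serve as our markings:
\begin{equation}\label{points}
u=(0:1:0),\quad v=(1:0:0),\quad w=(0:0:1),\quad x_{ij}=(\om^i:\om^{-j}:1).
\end{equation}
All indices are in $\ZZ/3$. The nine lines $X=\om^iZ$, $Y=\om^{-j}Z$, $X=\om^{2k}Y$ cut out nine quadruples, called \emph{hyperedges}:
\[
U_i=\{u,x_{i0},x_{i1},x_{i2}\},\quad V_j=\{v,x_{0j},x_{1j},x_{2j}\},\quad
W_k=\{w\}\cup\{x_{ij}: i+j=2k\}.
\]
The conic $XY=Z^2$ meets $N$ in $\Ga_0=\{u,v,x_{00},x_{11},x_{22}\}$. The forgetful maps of the nine hyperedges and of $\Ga_0$ give a morphism
\[
\pi:M_{0,12}\to M_\Ga=(M_{0,4})^9\times M_{0,5}.
\]
Its \emph{exceptional locus} $\Exc(\pi)$ consists of the points that are not isolated in their fibers. The labels used in \cite{CT2} are
\[
(u,v,w)=(1,a,\beta),\qquad
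(x_{ij})=\begin{pmatrix} m&2&3\\ c&n&\alpha\\ b&\gamma&p\end{pmatrix}.
\]

\begin{thm}[{\cite[Thm.~5.2 and \S7]{CT2}}]\label{main}
Projecting $N$ from the points of the conic $XY=Z^2$ embeds the conic (equivalently, its proper transform in $\operatorname{Bl}_N\PP^2$) in $\oM_{0,12}$. Let $C$ be the image.
\begin{itemize}
\item[(a)] The curve $C\cap M_{0,12}$ is a connected component of $\Exc(\pi)$, and $C$ is a connected component of the closure of $\Exc(\pi)$ in $\oM_{0,12}$. In particular, $C$ is rigid.
\item[(b)] The numerical class of $C$ is a sum of $F$-curves.
\end{itemize}
\end{thm}

\Topic{Rigidity.}
The proof of (a) in \cite{CT1,CT2} describes $\pi(\Exc(\pi))$ by thirteen equations. It then bounds their tangent cone at the point $\pi(C\cap M_{0,12})$, using a $13\times9$ Jacobian matrix and three Hessians. We keep only its first step, which parametrizes a fiber of $\pi$ by the position of one marking.

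On a contracted curve near $C$, five markings stand still and seven move by M\"obius transformations. Following Stephanos \cite{S}, we view these transformations as points of $\PP^3$. The nine constant cross-ratios then become nine lines: the sides of a hexagon and its three main diagonals, which are concurrent. If the hexagon were skew, its sides would lie on a quadric, as in Dandelin's proof of the theorems of Pascal and Brianchon \cite{D}. This would force two disjoint lines to meet. So the figure is planar, and it turns out to be the dual Hesse configuration.

\Topic{Sums of $F$-curves.}
In \cite{CT2}, part (b) is obtained by blowing up an arithmetic surface and following $C$ into characteristic $3$. We add up three inequalities instead. They regroup the components found there, and the induction that proves them is a numerical version of \cite[Prop.~3.3]{CT2}.

\Topic{Structure of the paper.}
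Section~\ref{fibers} describes the fibers of $\pi$ near $C$. Part (a) is proved in Section~\ref{lines} and part (b) in Section~\ref{class}. No result of \cite{CT1,CT2} is assumed. We do not discuss the separate ``two conics'' construction of \cite{CT2}, which concerns the weaker notion of a rigid map.

\smallskip
The ground field is algebraically closed, of characteristic different from $3$.

\section{The fibers of the hypergraph morphism}\label{fibers}

Call the five markings of $\Ga_0$ \emph{fixed} and the other seven \emph{moving}. Each $U_i$ and each $V_j$ has two markings of each kind, while $W_k$ has one fixed and three moving markings. We write $f_a\in\PP^1$ for the position of the marking $a$, and we normalize the points of $M_{0,12}$ by $f_u=0$, $f_v=\infty$, $f_{x_{00}}=1$.

\Topic{The curve $C$.}
Parametrize the conic by $p(s)=(s^2:1:s)$. The chord through $p(s)$ and $p(s')$ is
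\begin{equation}\label{chord}
X+ss'Y=(s+s')Z.
\end{equation}
Solving for $s'$, we see that the projection from $p(s)$ puts the markings at
\begin{equation}\label{param}
f_u=0,\qquad f_v=\infty,\qquad f_w=-s,\qquad f_{x_{ij}}=\om^j\,\frac{s-\om^i}{s-\om^j}.
\end{equation}
These twelve functions are distinct, so they define a morphism $\PP^1\to\oM_{0,12}$ whose image $C$ meets the interior. It is an embedding, because remembering only $u,v,x_{00},w$ turns it into an isomorphism onto $\oM_{0,4}$. The fixed markings are constant in \eqref{param}, and projections preserve the cross-ratio of four collinear points. Hence $\pi$ maps $C^\circ=C\cap M_{0,12}$ to a point $z_0\in M_\Ga$.

\Topic{Parametrizing a fiber.}
A point $z\in M_\Ga$ prescribes the positions of the fixed markings and the cross-ratios of the hyperedges. Prescribing the cross-ratio of four points means imposing an equation
\begin{equation}\label{cross}
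[13][24]=\lambda\,[14][23],\qquad \lambda\ne0,1,
\end{equation}
where the brackets are $2\times2$ determinants of homogeneous coordinates. If two distinct points are given, \eqref{cross} relates the other two by a M\"obius transformation.

Any two consecutive markings in the list
\[
x_{01},\ x_{02},\ x_{12},\ x_{10},\ x_{20},\ x_{21}
\]
are the moving markings of some $U_i$ or $V_j$. So on $\pi^{-1}(z)$ all six positions are M\"obius transforms of $t=f_{x_{01}}$, by matrices whose entries are regular functions of $z$. Substituting them into the equation \eqref{cross} for $W_k$, we obtain
\[
\Phi^z_k(t,f_w)=0,
\]
where $\Phi_k^z$ is a form of bidegree $(2,1)$ with coefficients regular in $z$. At a point of the fiber the other three markings of $W_k$ are distinct, so this equation determines $f_w$ as a rational function of $t$.

It follows that a fiber of $\pi$ is either finite, or an irreducible curve parametrized by rational functions $f_a(t)$ on an open subset of $\PP^1$. Thus $\Exc(\pi)$ is the union of the infinite fibers, and $\pi^{-1}(z_0)=C^\circ$.

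\begin{defn}
An infinite fiber is \emph{linear} if $f_w(t)$ has degree one. In that case $f_a$ is constant for every fixed $a$ and has degree one for every moving $a$.
\end{defn}

\begin{lemma}\label{near}
Over some Zariski neighborhood of $z_0$, every infinite fiber is linear.
\end{lemma}

\begin{proof}
If $\pi^{-1}(z)$ is infinite, the graph of $f_w$ in $\PP^1\times\PP^1$ is a component of each divisor $\Phi_k^z=0$, so $\deg f_w\le2$. If $\deg f_w=2$, then $\Phi^z_0$ and $\Phi^z_1$ are proportional. If $f_w$ is constant, then $\Phi^z_0$ is a form in $t$ times a form in $f_w$. Both are closed conditions on $z$, so it is enough to show that neither holds at $z_0$.

There we may use the coordinate $s$ in place of $t$. By \eqref{param}, at $s=-\om^k$ all three markings of $W_k\setminus\{w\}$ are at $\om^k$, and then \eqref{cross} holds for every value of $f_w$. Hence the divisor of $\Phi_k^{z_0}$ is
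\[
\{f_w=-s\}+\{s=-\om^k\}.
\]
These divisors are different for $k=0,1$, and they contain no line $f_w=\text{const}$.
\end{proof}

\section{Nine lines in $\PP^3$ and the rigidity of $C$}\label{lines}

\Topic{Set-up.}
Let $\PP^3$ be the projective space of $2\times2$ matrices and let $Q$ be the smooth quadric $\det=0$. For $c\in\PP^1$, the matrices with image $c$ form a line $\ell_c$. These lines are pairwise disjoint and make up one ruling of $Q$.

Fix a linear fiber. For a moving marking $a$, the M\"obius transformation $f_a$ is a point $\hat a\in\PP^3\setminus Q$. These seven points are distinct.

\begin{lemma}\label{line}
For each hyperedge $H$ there is a line $\hat H\subset\PP^3$ that contains $\hat a$ for every moving $a\in H$ and meets $\ell_{f_a}$ for every fixed $a\in H$.
\end{lemma}

\begin{proof}
The statement is invariant under changes of coordinate on the source and on the target of the $f_a$. Put one fixed marking of $H$ at $\infty$. Let $f_1,f_2$ be the positions of two moving markings of $H$, and let $f_3$ be the position of the remaining marking. Since the cross-ratio is constant,
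\[
f_3=\mu f_1+(1-\mu)f_2\quad\text{for a constant }\mu\ne0,1.
\]
As $\deg f_3\le1$, the functions $f_1$ and $f_2$ have the same pole, which we move to $t=\infty$. Now $f_i=\alpha_it+\beta_i$, and the three matrices
$\left(\begin{smallmatrix}\alpha_i&\beta_i\\0&1\end{smallmatrix}\right)$
lie on a line. This line contains the difference of the first two matrices, which is a point of $\ell_\infty$. If $f_3$ is constant, the third matrix is a point of $\ell_{f_3}$.
\end{proof}

The next step is the classical Dandelin--Gallucci argument.

\begin{lemma}\label{plane}
The nine lines $\hat U_i$, $\hat V_j$, $\hat W_k$ lie in a plane.
\end{lemma}

\begin{proof}
Let $\{i,j,k\}=\ZZ/3$. The lines $\hat U_i$ and $\hat V_j$ meet at $\hat x_{ij}$. The line $\hat U_i$ is spanned by $\hat x_{ij},\hat x_{ik}$, and $\hat V_i$ is spanned by $\hat x_{ji},\hat x_{ki}$. These four points lie on the two lines $\hat W_j$, $\hat W_k$ through $\hat w$, so $\hat U_i$ and $\hat V_i$ are coplanar. Thus each of the three lines $\hat U$ meets each of the three lines $\hat V$.

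Suppose that a plane contains $\hat U_i$ and $\hat U_j$. It contains $\hat x_{ij}$ and $\hat x_{ji}$, hence $\hat W_k$ and $\hat w$. It also contains $\hat x_{ik}$ and $\hat x_{jk}$, hence $\hat W_j$ and $\hat W_i$. So it contains all seven points, and therefore all nine lines. The same holds for a plane containing $\hat V_i$ and $\hat V_j$.

It remains to exclude the case in which the lines $\hat U$ are pairwise disjoint and so are the lines $\hat V$. Three pairwise disjoint lines belong to one ruling of a smooth quadric, and any line meeting all three belongs to the other ruling. So the lines $\hat U$ lie in the first ruling of a smooth quadric, while the lines $\hat V$ and $\ell_{f_u}$ lie in the second. Since $\ell_{f_v}$ meets the three lines $\hat V$, it lies in the first ruling. Then $\ell_{f_u}$ meets $\ell_{f_v}$, which is impossible because $f_u\ne f_v$.
\end{proof}

\begin{prop}\label{two}
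The only linear fibers are $C^\circ$ and the curve obtained from it by replacing $\om$ with $\om^2$.
\end{prop}

\begin{proof}
Let $\Pi$ be the plane of Lemma~\ref{plane}. Suppose that it contains a line $\ell_c$. At least one hyperedge $H\in\{U_0,V_1\}$ has neither of its fixed markings at $c$. Then $\hat H$ meets three disjoint lines of $Q$, so it lies in $Q$. This is absurd, as $\hat H$ contains invertible matrices. So $\Pi$ is not tangent to $Q$, and $K=\Pi\cap Q$ is a smooth conic.

For a fixed marking $a$, put $\hat a=\Pi\cap\ell_{f_a}\in K$. We now have twelve distinct points of $\Pi$, and $\hat a\in\hat H$ whenever $a\in H$. The evaluation map $g\mapsto g(t)$ is the linear projection of $\PP^3$ from the line of matrices with kernel $t$. This line lies on $Q$, so on $\Pi$ the map is a projection from a point of $K$. For general $t$ it sends every $\hat a$ to $f_a(t)$. Thus our fiber is obtained by projecting the twelve points $\hat a$ from the points of $K$.

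To identify these points, choose coordinates on $\Pi$ in which $K$ is $XY=Z^2$ and
\[
\hat u=(0:1:0),\qquad \hat v=(1:0:0),\qquad \hat x_{ii}=(c_i:c_i^{-1}:1),\qquad c_0=1.
\]
Then $\hat U_i$ is $X=c_iZ$ and $\hat V_j$ is $Y=c_j^{-1}Z$, so $\hat x_{ij}=(c_i:c_j^{-1}:1)$. The line $\hat W_k$ passes through $\hat x_{k-1,k+1}$ and $\hat x_{k+1,k-1}$, so it is $X=c_{k-1}c_{k+1}Y$. It also contains $\hat x_{kk}$, which gives $c_{k-1}c_{k+1}=c_k^2$. Therefore $c_k=c_1^k$, with $c_1^3=1$ and $c_1\ne1$. Finally, the three lines $\hat W_k$ meet at $\hat w=(0:0:1)$. This is the configuration \eqref{points} with $c_1$ in place of $\om$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Lemma~\ref{near} and Proposition~\ref{two}, the point $z_0$ has an open neighborhood $\Omega\subset M_\Ga$ over which $C^\circ$ is the only infinite fiber. Let $\bar\pi$ be the extension of $\pi$ to $\oM_{0,12}$, with values in $(\oM_{0,4})^9\times\oM_{0,5}$. The open set $\bar\pi^{-1}(\Omega)$ contains $C$ and meets $\Exc(\pi)$ in $C^\circ$, so it meets the closure of $\Exc(\pi)$ in $C$. Hence $C^\circ$ is open and closed in $\Exc(\pi)$, and $C$ is open and closed in its closure.

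Rigidity follows as in \cite[Prop.~4.2]{CT2}. Suppose that $C$ moves. After normalizing $B$ and passing to a component of $S$, we may assume that $S$ is integral, $\dim h(S)=2$, and $h(S_{b_0})\subset C$. A line bundle on $S$ has the same degree on all fibers over $B$. Applied to the pull-back of an ample bundle by $h$, this gives $h(S_{b_0})=C$. Applied to the pull-back of an ample bundle by $\bar\pi\circ h$, it shows that $\bar\pi\circ h$ contracts every component of every fiber. So the closure of $\Exc(\pi)$ contains the irreducible surface $\overline{h(S)}\supset C$, a contradiction.
\end{proof}

\begin{rmk}
It is suggested in \cite[Rmk.~5.6]{CT2} that the Ceva arrangements with $3q$ lines should yield similar curves on $\oM_{0,q^2+3}$. For odd $q\ge3$ prime to the characteristic, the proof above gives this. Let $\om$ be a primitive $q$-th root of unity, take indices in $\ZZ/q$, and let $\Ga_0$ consist of $u$, $v$ and all the $x_{ii}$. Then (a) holds, with the following adjustments.
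\begin{itemize}
\item In Section~\ref{fibers}, rows and columns still connect all the $x_{ij}$ with $i\ne j$. Define $\Phi_k^z$ using $w,x_{kk},x_{k-1,k+1},x_{k+1,k-1}$.
\item In Lemma~\ref{line}, let $f_3$ run over all the remaining markings of $H$.
\item In Lemma~\ref{plane}, span $\hat U_i$ by $\hat x_{i,i\pm1}$ and $\hat V_i$ by $\hat x_{i\pm1,i}$. A plane through $\hat U_i$ and $\hat U_j$ contains $\hat w$ and a second point of every $\hat W_k$, since one of $x_{i,2k-i}$, $x_{j,2k-j}$ is moving.
\item In Proposition~\ref{two}, there is one linear fiber for each primitive $q$-th root of unity.
\end{itemize}
\end{rmk}

\section{The class of $C$ is a sum of $F$-curves}\label{class}

\begin{notn}
The boundary divisors $\delta_I$ generate the Picard group \cite{Ke}, so we may record a curve class as a vector of intersection numbers with them. Let $\De_I=\De_{N\setminus I}$ be the basis vector corresponding to $\delta_I$, and put $\De_I=0$ if $I$ or $N\setminus I$ has fewer than two elements. The $F$-curve with partition $N=I\sqcup J\sqcup K\sqcup L$ has class
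\begin{equation}\label{Fclass}
\De_{I\cup J}+\De_{I\cup K}+\De_{J\cup K}-\De_I-\De_J-\De_K-\De_L
\end{equation}
(see \cite{KM} or \cite[Lemma~2.1]{A2}). This expression vanishes if one of the parts is empty. We write $\xi\succeq\eta$ if $\xi-\eta$ is a possibly empty sum of classes of $F$-curves.
\end{notn}

For $a\notin J$, put $\partial_aJ=\De_{J\cup\{a\}}-\De_J$. When $I=\{a\}$, the class \eqref{Fclass} equals $\partial_aJ+\partial_aK-\partial_a(J\cup K)$. So for pairwise disjoint subsets $J_1,\dots,J_r$ of $N\setminus\{a\}$ we have
\begin{equation}\label{subadd}
\partial_aJ_1+\dots+\partial_aJ_r\succeq\partial_a(J_1\cup\dots\cup J_r).
\end{equation}

\begin{lemma}\label{blocks}
Let $I_1,\dots,I_r$ be subsets of $A\subset N$ such that any two elements of $A$ lie together in exactly one of them. Then $\De_{I_1}+\dots+\De_{I_r}\succeq\De_A$.
\end{lemma}

\begin{proof}
If $|A|\le1$, both sides vanish. Otherwise choose $a\in A$. The sets $I_j\setminus\{a\}$ with $a\in I_j$ partition $A\setminus\{a\}$. By induction and \eqref{subadd},
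\[
\sum_j\De_{I_j}=\sum_j\De_{I_j\setminus\{a\}}+\sum_{j:\,a\in I_j}\partial_a(I_j\setminus\{a\})
\succeq\De_{A\setminus\{a\}}+\partial_a(A\setminus\{a\})=\De_A.\qedhere
\]
\end{proof}

\Topic{The class of $C$.}
Divide $N$ into the four triples
\[
D=\{x_{00},x_{11},x_{22}\},\quad E=\{u,v,w\},\quad \{x_{01},x_{12},x_{20}\},\quad\{x_{10},x_{21},x_{02}\}.
\]
Each hyperedge meets each triple once, and two markings from different triples lie in exactly one hyperedge. No triple is collinear in $\PP^2$: this is clear for $E$, and the others lie on the smooth conics $XY=\om^dZ^2$. Let $\Sigma$ be the sum of the $\De_I$ over the six pairs $I$ contained in one of the last two triples.

\begin{lemma}[{cf.\ \cite[5.8]{CT2}}]\label{classC}
The class of $C$ is
\[
\sum_{H=U_i,V_j}\big(\De_{H\setminus D}+\De_{H\setminus E}\big)
+\sum_k\big(\De_{W_k\setminus D}+\De_{W_k}\big)
+2\Sigma+\De_{\{u,w\}}+\De_{\{v,w\}}.
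\]
\end{lemma}

\begin{proof}
Consider the graphs of the functions \eqref{param} in $\PP^1\times\PP^1$. Blow up their intersection points, including infinitely near ones, until the graphs are disjoint. The result is a family of nodal curves with smooth total space. It has one node for each center of blow-up, and this node separates the set $I$ of markings whose graphs pass through the center from the rest. Hence the class of $C$ is the sum of the $\De_I$ over all centers.

The graphs through a point $(s,s')$ belong to markings on the chord \eqref{chord}. So each $I$ lies in a hyperedge or is a pair inside a triple. The number of centers common to two graphs is their intersection number. This is $2$, $1$ or $0$ according as two, one or none of the two markings are moving. The pairs inside triples therefore contribute $2\Sigma+\De_{\{u,w\}}+\De_{\{v,w\}}$.

Since \eqref{chord} is linear in $(X,Y,Z)$, the graphs of the moving markings of a hyperedge $H$ belong to one pencil of $(1,1)$-curves. So they all pass through the same two centers. If $p(s')$ is a fixed marking of $H$ and the line of $H$ is the chord through $p(s)$ and $p(s')$, then $(s,s')$ is one of these centers. The graph of this fixed marking passes through it, and not through the other one. As two fixed markings share no center, the two sets $I$ are $H\setminus D$ and $H\setminus E$ for $H=U_i,V_j$, and they are $H\setminus D$ and $H$ for $H=W_k$.
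\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Apply Lemma~\ref{blocks} to $A=N\setminus D$, using the nine sets $H\setminus D$, the six pairs of $\Sigma$, and $E$. Do the same with $D$ and $E$ interchanged. Then apply \eqref{subadd} with $a=w$ to the partition of $N\setminus\{w\}$ into $\{u\}$, $\{v\}$ and the three sets $W_k\setminus E$. We obtain
\begin{align*}
\sum_H\De_{H\setminus D}+\Sigma+\De_E&\succeq\De_D,\\
\sum_H\De_{H\setminus E}+\Sigma+\De_D&\succeq\De_E,\\
\sum_k\big(\De_{W_k}-\De_{W_k\setminus E}\big)+\De_{\{u,w\}}+\De_{\{v,w\}}&\succeq0,
\end{align*}
where $H$ runs over all nine hyperedges. By Lemma~\ref{classC}, the sum of these three inequalities reads $[C]\succeq0$.
\end{proof}

\end{document}
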